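# Exact bounds on the edge and bulk magnetoplasmons of quantum rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dipole sum rules up to the seventh moment for $N$ Coulomb-interacting electrons in a circular ring and a perpendicular magnetic field $B$, without a density functional or a Landau level truncation. They define a quartic equation whose roots bound the lowest absorption line of each circular polarization and bracket the oscillator strength, for all $N$ and $B$. A criterion on the ground-state density guarantees a dipole-active inner-edge mode below the cyclotron frequency, above a threshold field with no explicit dependence on $N$. At strong fields this mode has an energy at most of order $1/B$ and a strength proportional to $N$. For polygonal Wigner molecules the exact spectrum converges to the four roots, so the bounds are sharp.

## I. Introduction

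A parabolic quantum dot absorbs far-infrared light at two frequencies that do not depend on the interaction [1]. Rings behave differently. Experiments on microrings [2] and nanorings [3] show several branches. Classical and hydrodynamic models [4] attribute the two lowest ones to waves circulating in opposite senses along the outer and inner edges.

Emperador, Barranco, Lipparini, Pi and Serra [5] obtained this pattern from time-dependent local-spin density functional theory for rings of 5, 12 and 22 electrons. They found an outer-edge mode of $(+)$ polarization, which raises the angular momentum, and an inner-edge mode of $(-)$ polarization, which lowers it. Both soften at high fields. In broad rings the $(-)$ edge mode first rises and passes through a maximum, and in narrow rings the bulk mode first descends. Later work applied the same method to the experimental nanorings [6]. Treatments with full correlations have concentrated on very small rings, mostly with two electrons [7].

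The closest analytical result for arbitrary $N$ is that of Lipparini *et al.* [8]. Their variational method, which fulfills the first and third dipole moments, gives two branches,

$$a,\,b=\sqrt{\Omega^2+\omega_c^2/4}\pm\omega_c/2 ,\tag{1}$$

where $\omega_c$ is the cyclotron frequency and $\Omega^2$ is half the mean Laplacian of the confining potential. The $(-)$ branch $a$ always lies above $\omega_c$, so Eq. (1) cannot describe the inner edge.

Here we carry the exact sum rules to the seventh moment. This replaces Eq. (1) by a four-branch formula with strictly better bounds on the lowest lines. It also allows us to prove that the inner-edge mode exists in the many-body spectrum. To our knowledge, neither result was available.

The tools are established ones: moment bounds on absorption profiles [9,10], the evaluation of sum rules by distorting the ground state [8,11], and the algebra of projected densities [12]. The harmonic analysis of classical rings and chains is also well known [13].

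Section II defines the model and proves a ground-state identity. Section III contains the sum rules and the four theorems that follow from them. Section IV summarizes the results and their limitations.

## II. The ground state of the ring

We set $\hbar=m^*=1$, absorb the dielectric constant into $e^2$, and consider

$$H=\frac12\sum_j\boldsymbol\pi_j^2+\Phi,\qquad \Phi=\sum_jV(r_j)+\sum_{i<j}\frac{e^2}{r_{ij}},\qquad \boldsymbol\pi=-i\nabla-\frac{\omega_c}{2}\hat{\mathbf z}\times\mathbf r .\tag{2}$$

Thus $[\pi_x,\pi_y]=i\omega_c$, and angular momenta are counted as in Ref. [5]. The Zeeman energy is constant at fixed $S_z$ and is omitted. Let $\psi=|0\rangle$ be a lowest state at given $S_z$, with energy $E$ and definite angular momentum $L$.

We write $V(r)=\omega_0^2R^2\,\mathcal V(r/R)$. The shape $\mathcal V$ is a smooth radial function on the plane with minimum zero. It grows quadratically, and its derivatives of order two and higher are bounded. Through Sec. III C, constants $C$ depend only on this shape.

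Brackets around a one-body quantity denote its ground-state average per electron. Products $\mathbf w\cdot\boldsymbol\pi$ are symmetrized. With

$$\varepsilon=E/N-\omega_c/2,$$

the kinetic energy per electron is at most $\varepsilon+\omega_c/2$. The confinement and Coulomb energies per electron are each at most $\varepsilon$.

The principal curvatures $V''$ and $V'/r$ enter through

$$\tau=\tfrac12(V''+V'/r),\qquad \eta=\tfrac12(V''-V'/r),$$

$$\Omega^2=\langle\tau\rangle,\qquad v=\langle\tau^2\rangle-\Omega^4,\qquad \Gamma^2=\langle\eta^2\rangle+v,$$

$$\Delta=\langle\eta^2\rangle-v=\Omega^4-\langle V''V'/r\rangle .\tag{3}$$

The sign of $\Delta$ separates dots from rings. Let $\rho$ be the electron density and put $dw=-\pi\rho'(r)\,dr/N$. Integration by parts gives

$$\Delta=\Big(\int rV'\,dw\Big)^2-\int r^2\,dw\int V'^2\,dw .$$

If the density decreases outward, the Schwarz inequality gives $\Delta\le0$. For a uniform annulus $R_i<r<R_o$,

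$$\Delta=\left[\frac{R_iV'(R_o)-R_oV'(R_i)}{R_o^2-R_i^2}\right]^2 .$$

This is positive at any width, provided both walls push the electrons into the annulus.

We also need the energy cost of a displacement. Let $\mathbf u(\mathbf r)$ be a real gradient field, bounded together with its derivatives. Define the symmetric matrix $M=\nabla\mathbf u$ and

$$A=\sum_j\mathbf u(\mathbf r_j)\cdot\boldsymbol\pi_j,$$

$$\Theta=\tfrac14|\nabla\operatorname{tr}M|^2-\nabla\cdot(M\nabla\operatorname{tr}M)-\tfrac14\nabla^2\operatorname{tr}M^2,$$

$$\Phi''[\mathbf u]=\langle0|\sum_j\mathbf u_j\cdot(\nabla\nabla V)\mathbf u_j+e^2\sum_{i<j}\frac{3(\mathbf u_{ij}\cdot\hat{\mathbf r}_{ij})^2-\mathbf u_{ij}^2}{r_{ij}^3}|0\rangle ,$$

where $\mathbf u_j=\mathbf u(\mathbf r_j)$ and $\mathbf u_{ij}=\mathbf u_i-\mathbf u_j$.

**Lemma.** *The state $A\psi$ has finite energy. It obeys $(H-E)A\psi=-i\dot A\psi$, where the quadratic form*

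$$\dot A=\sum_j\Big[\boldsymbol\pi\cdot M\boldsymbol\pi+\omega_c(\hat{\mathbf z}\times\mathbf u)\cdot\boldsymbol\pi-\mathbf u\cdot\nabla_j\Phi-\tfrac14\nabla^2\operatorname{tr}M\Big]_j\tag{4}$$

*has zero ground-state average. Moreover,*

$$\frac2N\langle A\psi|H-E|A\psi\rangle=\omega_c^2\langle\mathbf u^2\rangle+3\omega_c\langle(M\,\hat{\mathbf z}\times\mathbf u)\cdot\boldsymbol\pi\rangle+3\langle\boldsymbol\pi\cdot M^2\boldsymbol\pi\rangle+\langle\Theta\rangle+\frac{\Phi''[\mathbf u]}N.\tag{5}$$

*Proof.* For small $t$, let $U_t$ be the unitary map that moves each electron from $\mathbf r$ to $\mathbf r+t\mathbf u$ and multiplies the wave function by $\exp[\frac i2t\omega_c\sum_j\mathbf u_j\cdot(\hat{\mathbf z}\times\mathbf r_j)]$. Put $\boldsymbol\alpha=\omega_c\hat{\mathbf z}\times\mathbf u$. A change of variables shows that $\mathcal E_t(\varphi)=\langle U_t\varphi|H|U_t\varphi\rangle$ equals

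$$\frac12\sum_j\Big\|(1+tM)^{-1}\Big[\boldsymbol\pi-t\big(1+\tfrac t2M\big)\boldsymbol\alpha+\tfrac i2\nabla\ln\det(1+tM)\Big]_j\varphi\Big\|^2+\langle\varphi|\Phi(\{\mathbf r_j+t\mathbf u_j\})|\varphi\rangle .$$

Since $|\mathbf u_{ij}|\le\|M\|_\infty r_{ij}$, every $t$ derivative of the Coulomb term is bounded by a multiple of that term. Hence $\mathcal E_t$ is a smooth family of forms on the space of finite-energy states.

The operator inside the norm is $\boldsymbol\pi+t\mathbf k_1+t^2\mathbf k_2+\dots$, with

$$\mathbf k_1=-M\boldsymbol\pi-\boldsymbol\alpha+\tfrac i2\nabla\operatorname{tr}M,$$

$$\mathbf k_2=M^2\boldsymbol\pi+\tfrac12M\boldsymbol\alpha-\tfrac i2M\nabla\operatorname{tr}M-\tfrac i4\nabla\operatorname{tr}M^2 .$$

Use $\operatorname{Im}\bar\varphi\boldsymbol\pi\varphi=-\frac12\nabla|\varphi|^2$ and integrate by parts. One finds that $\mathcal E'_0=-\dot A$, and that $\mathcal E''_0(\psi)/N$ is the right side of Eq. (5).

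Because $\mathcal E_t(\psi)\ge E$, we have $\mathcal E_0'(\psi)=0$. The vectors $\delta_t=(U_t\psi-\psi)/t$ tend to $-iA\psi$ in $L^2$, and

$$\langle\delta_t|H-E|\delta_t\rangle=[\mathcal E_t(\psi)-E]/t^2\longrightarrow\tfrac12\mathcal E_0''(\psi).$$

They are therefore bounded in the energy norm and converge weakly in it. For $\varphi$ bounded in that norm, the Schrödinger equation gives

$$\langle\varphi|H-E|\delta_t\rangle=\mathcal E_0'(U_t^{-1}\varphi,\psi)+O(t).$$

Taking $\varphi$ fixed yields $(H-E)A\psi=-i\dot A\psi$. Taking $\varphi=\delta_t$ then identifies $\frac12\mathcal E''_0(\psi)$ with $\langle A\psi|H-E|A\psi\rangle$. ∎

For a complex field $\mathbf u$, expressions quadratic in $\mathbf u$ are summed over its real and imaginary parts.

## III. Charge density excitations

### A. Dipole sum rules

The operator $D=\sum_j(x_j-iy_j)$ excites the $(-)$ lines, and $D^\dagger$ excites the $(+)$ lines. With $\omega_n=E_n-E$, we collect both in the signed measure

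$$d\sigma=\frac1{2N}\sum_n\Big[|\langle n|D|0\rangle|^2\delta(\omega-\omega_n)-|\langle n|D^\dagger|0\rangle|^2\delta(\omega+\omega_n)\Big]d\omega .\tag{6}$$

The positive measure $df=\omega\,d\sigma$ is the oscillator strength, with $(-)$ lines at positive and $(+)$ lines at negative frequency. We denote by $S_-(\Lambda)$ and $S_+(\Lambda)$ the absolute weights in Eq. (6) of the $(-)$ and $(+)$ lines with $\omega_n\le\Lambda$.

Let $\mathcal L=[H,\,\cdot\,]$ and $p(\omega)=\omega^2-\omega_c\omega-\Omega^2$. The roots of $p$ are $a$ and $-b$ of Eq. (1). The Coulomb forces cancel in the equation of motion of $D$, which reads

$$p(\mathcal L)D=G=\sum_jg(r_j)e^{-i\theta_j},\qquad g=V'-\Omega^2r .\tag{7}$$

Commutators of the position operators $D$ and $G$, taken with and without $H$, give

$$\int d\sigma=\int p\,d\sigma=\int p^2d\sigma=0,\qquad\int\omega\,d\sigma=1,\qquad\int\omega p\,d\sigma=0,\qquad\int\omega p^2d\sigma=\Gamma^2 .\tag{8}$$

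Here we used $g'=\tau-\Omega^2+\eta$ and $g/r=\tau-\Omega^2-\eta$.

For the next two moments, note that $\mathcal LG=-iA$, with $\mathbf u=\nabla(ge^{-i\theta})$. In the polar frame,

$$\mathbf u=e^{-i\theta}\begin{pmatrix}g'\\-ig/r\end{pmatrix},\qquad M=e^{-i\theta}\begin{pmatrix}V'''&-2i\eta/r\\-2i\eta/r&2\eta/r\end{pmatrix}.$$

It follows that

$$\langle|\mathbf u|^2\rangle=2\Gamma^2,\qquad \langle g'g/r\rangle=-\Delta,\qquad \operatorname{Re}(\bar M\,\hat{\mathbf z}\times\mathbf u)=-\operatorname{Im}(M\bar{\mathbf u})=\frac{4\eta^2}{r}\hat{\boldsymbol\theta}.$$

The sixth moment comes from the commutator

$$[A^\dagger,A]=2\sum_j\big[\omega_cg'g/r+\operatorname{Im}(M\bar{\mathbf u})\cdot\boldsymbol\pi\big]_j .$$

The seventh is half of Eq. (5), summed over the real and imaginary parts of $\mathbf u$. For $\Gamma>0$ we use them to define two coefficients $\gamma$ and $\kappa$:

$$\int\omega^2p^2d\sigma=-\omega_c\Delta-4J\equiv\gamma\,\Gamma^2,\tag{9}$$

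$$\int\omega^3p^2d\sigma=\omega_c^2\Gamma^2+6\omega_cJ+\Xi\equiv(\kappa+\gamma^2)\,\Gamma^2,\tag{10}$$

where

$$J=\langle\eta^2\pi_\theta/r\rangle,\qquad\Xi=\tfrac32\langle\boldsymbol\pi\cdot M^2\boldsymbol\pi\rangle+\tfrac12\langle\Theta\rangle+\Phi''[\mathbf u]/2N .$$

Equations (8)–(10) fix all moments of $\sigma$ through the seventh. They are finite for the unscreened Coulomb interaction, which appears explicitly only in the last one.

### B. Four-branch bounds

Let $\tilde p(\omega)=\omega^2-\gamma\omega-\kappa$, and consider

$$P(\omega)=(\omega^2-\omega_c\omega-\Omega^2)(\omega^2-\gamma\omega-\kappa)-\Gamma^2 .\tag{11}$$

**Theorem 1.** *Suppose that $\Gamma>0$ and that no line has zero energy, which can happen only at a ground-state degeneracy. Then $P$ has four real roots, ordered as*

$$\omega_1<-b<\omega_2<0<\omega_3<a<\omega_4 .$$

*The numbers $f_i=\omega_i\tilde p(\omega_i)/P'(\omega_i)$ are positive and sum to one. The exact spectrum has a $(-)$ line at or below $\omega_3$ and a $(+)$ line at or below $|\omega_2|$. For $k=1,\dots,4$,*

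$$\sum_{i<k}f_i\le\int_{\omega<\omega_k}df\le\int_{\omega\le\omega_k}df\le\sum_{i\le k}f_i .\tag{12}$$

*Proof.* Equation (8) gives $\int(\omega-\omega_c)^2df=\Omega^2$. If this vanished, $p$ would vanish on the support of $f$ and $\Gamma$ would be zero. Hence $\Omega^2>0$.

For the cubic $h=(\omega-\gamma)p-(\Gamma^2/\Omega^2)(\omega-\omega_c)$, the sum rules give

$$\int h^2df=\frac{\Gamma^2}{\Omega^2}\,(\Omega^2\kappa-\Gamma^2),\qquad\int hp\,d\sigma=\Gamma^2 .$$

The second equation shows that $h$ does not vanish at every line. The first then gives $P(0)=\Omega^2\kappa-\Gamma^2>0$. Since $P(a)=P(-b)=-\Gamma^2$ and $P\to+\infty$ at both ends, the roots lie as stated.

We next claim that every polynomial $h$ of degree at most seven satisfies

$$\int h\,d\sigma=\sum_ih(\omega_i)\frac{\tilde p(\omega_i)}{P'(\omega_i)} .\tag{13}$$

The right side is the coefficient of $1/\omega$ in the expansion of $h\tilde p/P$ at infinity, and

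$$\frac{\tilde p}P=\frac1p+\frac{\Gamma^2}{p^2\tilde p}+O(\omega^{-10}),\qquad\frac1{\tilde p}=\frac1{\omega^2}+\frac\gamma{\omega^3}+\frac{\kappa+\gamma^2}{\omega^4}+\dots$$

On the basis $1,\ \omega,\ p,\ \omega p,\ p^2,\ \omega p^2,\ \omega^2p^2,\ \omega^3p^2$, this reproduces Eqs. (8)–(10). The claim follows.

Let $l_i$ be the cubic equal to one at $\omega_i$ and zero at the other roots. Equation (13) gives $f_i=\int l_i^2df\ge0$ and $\sum f_i=1$. No $f_i$ vanishes, because $p\tilde p=\Gamma^2$ at the roots.

Equation (13) also gives $\int(\omega_3-\omega)l_3^2\,d\sigma=0$. Suppose there were no $(-)$ line in $(0,\omega_3]$. Every line would then contribute a nonpositive amount, so all lines would lie at the zeros of $l_3$. This contradicts $f_3>0$. The same argument applies to $\omega_2$.

Finally, we use the Chebyshev–Markov–Stieltjes theorem [10]. It states that the cumulative inequalities (12) hold whenever a positive measure shares its moments of order $0,\dots,2n-2$ with a positive measure on $n$ points. Equation (13) provides this with $n=4$. ∎

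The ordering of the roots shows that both bounds strictly improve on Eq. (1). Unlike $a$, the root $\omega_3$ can lie below $\omega_c$.

### C. The inner-edge mode

The averages $J$ and $\Xi$ can be eliminated in favor of the energy. Define

$$Y=C\omega_0^4\Big[\omega_0^2+\frac{\varepsilon+\omega_c}{R^2}+\frac1{R^4}\Big].$$

**Theorem 2.** *There is a constant $C$, depending only on the shape $\mathcal V$, with the following property. If $\omega_c^2\Delta>2Y$, the exact spectrum has a $(-)$ line at an energy*

$$\omega_-\le\omega_c\,\frac{4v\,\omega_c^2+Y}{(\Delta+4v)\,\omega_c^2-Y}<\omega_c,\tag{14}$$

*and*

$$S_-(\omega_c)\ge\frac{\omega_c^2\Delta-2Y}{2\omega_c^3\,(\Omega^2+\omega_c^2/4)^2}.\tag{15}$$

*Proof.* The field in Eq. (10) obeys $|\nabla^k\mathbf u|\le C\omega_0^2/R^k$ for $k\le3$. The Coulomb part of $\Phi''$ is at most $C\|M\|_\infty^2$ times the Coulomb energy. Together with the energy bounds of Sec. II, this bounds $|\Xi|$ by a multiple of $Y$.

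To bound $J$, apply $\langle0|\dot A|0\rangle=0$ to the smooth radial field $(\eta^2/r)\hat{\mathbf r}$. Its $k$th derivatives are at most $C\omega_0^4/R^{k+1}$. The magnetic term in Eq. (4) is exactly $N\omega_cJ$. The other terms, divided by $N$, are bounded by a multiple of $Y$, where we use $|\mathcal V'|\le C(1+\mathcal V)$. We can therefore fix $C$ so that $4\omega_c|J|+|\Xi|\le Y$.

Put $\mu_k=\int\omega^k(\omega+\omega_c)^2p^2\,d\sigma$. Equations (8)–(10) give

$$\mu_0=\omega_c(\Delta+4v)-4J,\qquad\mu_1=4v\,\omega_c^2-2\omega_cJ+\Xi .$$

The $(+)$ lines contribute nonpositively to $\mu_0$, and all lines contribute nonnegatively to $\mu_1$. Hence the lowest $(-)$ line is at most $\mu_1/\mu_0$, which gives Eq. (14).

Furthermore,

$$\int(\omega_c-\omega)(\omega+\omega_c)^2p^2\,d\sigma=\omega_c\mu_0-\mu_1\ge\omega_c^2\Delta-2Y .$$

Only the $(-)$ lines below $\omega_c$ contribute positively to this integral. On $[0,\omega_c]$ the integrand is at most $2\omega_c^3(\Omega^2+\omega_c^2/4)^2$, which gives Eq. (15). ∎

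Neither $N$ nor $e^2$ appears explicitly in these inequalities, and the filling factor is arbitrary. Since $S_-$ is normalized per electron, Eq. (15) describes a collective response.

The criterion holds for every sufficiently narrow ring. Suppose that $\mathcal V$ vanishes only at $r=R$, with $\mathcal V''(1)=1$, and let $\zeta=\varepsilon/(\omega_0R)^2\le1$. Then $\langle(r-R)^2\rangle\le C\zeta R^2$. The functions $\tau$ and $\eta$ have slopes at most $C\omega_0^2/R$, and $\eta(R)=\omega_0^2/2$. Therefore

$$v\le C\zeta\,\omega_0^4,\qquad\Delta\ge\omega_0^4\big(\tfrac14-C\sqrt\zeta\big).$$

There are thus constants $\zeta_0$ and $C'$, depending only on the shape, such that Theorem 2 applies whenever $\zeta\le\zeta_0$ and $\omega_c\ge C'(\omega_0+R^{-2})$.

### D. Strong magnetic fields

The softening of the outer-edge mode follows from the first three moments. For $\Omega>0$ they give

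$$\int(\omega+2b)(\omega-a)^2d\sigma=-b(a+b).$$

Only the $(+)$ lines below $2b$ contribute negatively, and there the integrand is at most $2b(a+2b)^2$. Hence

$$S_+(2b)\ge\frac{2}{9(a+b)},\qquad b\le\Omega^2/\omega_c .$$

The inner edge needs a separate argument, because the bound (14) does not tend to zero. For a real number $c$, let $G_c$ and $\mathbf u_c$ be $G$ and $\mathbf u$ with $\Omega^2$ replaced by $c$. Define

$$\beta=\langle\eta^2-(\tau-c)^2\rangle=-\langle(V''-c)(V'/r-c)\rangle,\qquad\lambda=\Phi''[\hat{\mathbf z}\times\mathbf u_c]/2N .$$

For $c=\Omega^2$ one has $\beta=\Delta$ and, as in Sec. III C, $\lambda\le C\omega_0^4(\omega_0^2+\varepsilon/R^2)$.

**Theorem 3.** *Fix $N$, $V$, $e^2$ and $\Lambda>0$, and keep $c$ bounded. As $B\to\infty$,*

$$\omega_c\,S_-(\Lambda/\omega_c)\ge\frac{\beta-\lambda/\Lambda}{(\Lambda+|c|)^2}-o(1).\tag{16}$$

*Proof.* In this proof constants may depend on everything except $B$. Let $\ell^2=1/\omega_c$, and let $X$ denote the $2N$ coordinates. Write

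$$K=H-N\omega_c/2-\min\Phi=\omega_c\mathcal N+W,\qquad W=\Phi-\min\Phi\ge0,$$

where $\mathcal N$ counts Landau quanta. Let $\mathcal P$ project on $\mathcal N=0$, and put $\mathcal Q=1-\mathcal P$. Let $\Pi$ project on the eigenstates with $\omega_n\le\Lambda\ell^2$.

*(i) Localization.* An antisymmetrized product of lowest-level Gaussians, centered at a classical minimum, shows that the lowest eigenvalue $K_0$ of $K$ is $O(\ell^2)$. Every normalized $\varphi$ in the range of $\Pi$ therefore obeys

$$\langle\varphi|W|\varphi\rangle=O(\ell^2),\qquad\|\mathcal Q\varphi\|^2\le\langle\varphi|\mathcal N|\varphi\rangle=O(\ell^4).\tag{17}$$

For $\psi$ we need slightly more. Projecting its Schrödinger equation on $\mathcal Q\psi$ gives

$$\omega_c\langle0|\mathcal N|0\rangle\le O(\ell^6)+C\ell\,\|W^{1/2}\mathcal Q\psi\|.$$

By the Kato and diamagnetic inequalities, the Coulomb part of $\|W^{1/2}\mathcal Q\psi\|^2$ is at most $C\|\mathcal Q\psi\|\,\|\boldsymbol\pi\mathcal Q\psi\|=O(\ell^3)$.

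For the confinement part, use the guiding centers $\mathbf Z=\mathbf r-\ell^2\hat{\mathbf z}\times\boldsymbol\pi$. They satisfy $\sum_j\mathbf Z_j^2=\ell^2(2L+2\mathcal N+N)$. Since $\||X|\psi\|$ is bounded, so is $\ell^2L$. The state $\mathcal Q\psi$ has the same $L$, so $\||X|\mathcal Q\psi\|^2=O(\ell^4)$. Combining these estimates,

$$\|\mathcal Q\psi\|=O(\ell^{9/4}).\tag{18}$$

*(ii) Projected operators.* For a smooth compactly supported function $F(X)$, put $T_F=\mathcal PF\mathcal P$. The standard identities [12] are

$$\mathcal Pe^{i\mathbf q\cdot X}\mathcal P=e^{-\ell^2q^2/4}e^{i\mathbf q\cdot\mathbf Z}\mathcal P,\qquad e^{i\mathbf q\cdot\mathbf Z}e^{i\mathbf q'\cdot\mathbf Z}=e^{i\ell^2\mathbf q\wedge\mathbf q'/2}e^{i(\mathbf q+\mathbf q')\cdot\mathbf Z}.$$

Expanding the scalar factors under the Fourier integrals gives, in operator norm,

$$T_{F_1}T_{F_2}=T_{F_1F_2}-2\ell^2\sum_jT_{\partial_jF_1\bar\partial_jF_2}+O(\ell^4),\tag{19}$$

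$$[T_{F_1},[T_{F_2},T_{F_3}]]=-\ell^4T_{\{F_1,\{F_2,F_3\}\}}+O(\ell^6).\tag{20}$$

Here $\partial=(\partial_x-i\partial_y)/2$ and $\{F_1,F_2\}=\sum_j(\hat{\mathbf z}\times\nabla_jF_1)\cdot\nabla_jF_2$.

Choose a smooth, permutation-symmetric cutoff $\chi$ of compact support that equals one near the classical minima and vanishes near collisions. Set $F=\chi G_c$ and $O=T_F$. Equations (17) and (19) give

$$\|O\psi\|^2\ge\langle0|[O^\dagger,O]|0\rangle=2N\ell^2\beta+o(\ell^2).\tag{21}$$

*(iii) Energy of $O\psi$.* Since $O$ maps into the lowest Landau level, the Schrödinger equation gives

$$\langle O\psi|K-K_0|O\psi\rangle=\langle O\psi|W|O\psi\rangle-\langle O^\dagger O\psi|W|\psi\rangle .$$

Take a second cutoff $0\le\chi_1\le1$ of the same kind, equal to one in a neighborhood of the support of $\chi$, and put $W_s=\chi_1W$. The kernel of $\mathcal P$ is a Gaussian of width $\ell$, and $W$ is locally integrable. Hence the Hilbert–Schmidt norm of $(W-W_s)^{1/2}\mathcal PF$ is exponentially small, and we may replace $W$ by $W_s$.

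With $\varphi=O^\dagger O\psi$, the right side becomes

$$\langle0|O^\dagger[T_{W_s},O]|0\rangle-\langle\varphi|W_s\mathcal Q|\psi\rangle .$$

As $W_s$ is smooth and nonnegative, $|\nabla W_s|^2\le CW_s$. Equations (17) and (19) then give $\langle\varphi|W_s|\varphi\rangle=O(\ell^2)$ and

$$\|\mathcal QW_s\varphi\|^2=\langle\varphi|T_{W_s^2}-T_{W_s}^2|\varphi\rangle\le C\ell^2\langle\varphi|W_s|\varphi\rangle+O(\ell^4)=O(\ell^4).$$

By Eq. (18), the term containing $\mathcal Q$ is $o(\ell^4)$.

Now add the corresponding nonnegative expression for $O^\dagger\psi$ and take real parts. The sum is the double commutator of Eq. (20). Its symbol is $\ell^4\,\bar{\mathbf w}\cdot\nabla(\mathbf w\cdot\nabla W_s)$, with $\mathbf w_j=\hat{\mathbf z}\times\nabla_jF$. By Eq. (17), the terms proportional to $\nabla W_s$ and the effect of the cutoffs vanish in the limit. Thus

$$\langle O\psi|K-K_0|O\psi\rangle\le2N\ell^4\lambda+o(\ell^4).\tag{22}$$

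*(iv) Dipole activity.* Markov's inequality, with Eqs. (21) and (22), gives

$$\|\Pi O\psi\|^2\ge2N\ell^2(\beta-\lambda/\Lambda)-o(\ell^2).$$

We have $O-F=-\mathcal QF-\mathcal PF\mathcal Q$ and $|F-G_c|\le CW$. Equation (17) therefore gives $\|\Pi(O-G_c)\psi\|=O(\ell^2)$, so the same lower bound holds for $\|\Pi G_c\psi\|^2$.

Finally, Eq. (7) gives $\langle n|G_c|0\rangle=(\omega_n^2-\omega_c\omega_n-c)\langle n|D|0\rangle$. On the range of $\Pi$, the prefactor has modulus at most $\Lambda+|c|+o(1)$. ∎

Whenever $\beta$ stays positive, both polarizations thus have lines at energy $O(1/B)$ whose squared dipole matrix elements sum to at least a constant times $N/B$. This is the order of the lower Kohn line of a dot.

A sufficient condition is that $V'/r<c<V''$ at the classical electron positions. The ring of Tan and Inkson [14], with its central divergence capped, satisfies it.

The parabolic ring $V=\omega_0^2(r-R)^2/2$ of Refs. [6,15] is also covered. No classical minimum has an electron on its central cusp, so the cusp can be rounded without changing the minima. One then has

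$$\Delta=\tfrac14\omega_0^4R^2\langle1/r\rangle^2+o(1).$$

The inner-edge mode of this model therefore exists for every electron number and every ring width.

### E. Wigner rings

We now show that Theorem 1 is sharp. Restore $\hbar$ and let it tend to zero at fixed $N\ge2$, $V$, $e^2$ and $\omega_c$. This is the low-density limit of a ring enlarged by a factor $s=\hbar^{-2}$, with $V(r)\to V(r/s)/s$ and $\omega_c\to\omega_cs^{-3/2}$. Frequencies are now $(E_n-E)/\hbar$, $\mathcal L$ is divided by $\hbar$, and $f$ keeps unit mass.

Assume that the minima of $\Phi$ are the regular polygons of some radius $r_0$, and that the Hessian is positive except along rotations. For the troughs of Sec. III C, this holds at any $N$ when $e^2/(\omega_0^2R^3)$ is small enough. Indeed, by the convexity of $1/\sin$, equal spacing is the unique nondegenerate minimum on a circle up to rotations. The implicit function theorem and the polygonal symmetry preserve this under a small radial relaxation.

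Let $\tau_0=\tau(r_0)$ and $\eta_0=\eta(r_0)\neq0$, and define

$$k=\frac{e^2}{2r_0^3}\sum_{m=1}^{N-1}\frac{\cos^2(\pi m/N)}{\sin(\pi m/N)},$$

$$P_0(\omega)=(\omega^2-\omega_c\omega-\tau_0)(\omega^2+\omega_c\omega-\tau_0-k)-\eta_0^2 .\tag{23}$$

**Theorem 4.** *At every field, as $\hbar\to0$,*

$$\int\frac{P_0(\omega)^2}{|\omega|(1+|\omega|)}\,df=O(\hbar).\tag{24}$$

*The coefficients of $P$ tend to those of $P_0$. The exact oscillator strength converges to four lines at the roots of $P_0$, with the limiting weights $f_i$ of Theorem 1.*

*Proof.* At a polygon, consider the two displacement patterns

$$\mathbf e_{1,2}=e^{-i\theta_j}(\hat{\mathbf r}_j\mp i\hat{\boldsymbol\theta}_j).$$

They are orthogonal and span one representation of the cyclic group. The Coulomb Hessian preserves their span and annihilates the translation $\mathbf e_1$. Hence $\mathbf e_2$ is an eigenvector, and inserting it in the Coulomb part of $\Phi''$ gives the eigenvalue $k$. The full Hessian on this span is

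$$\begin{pmatrix}\tau_0&\eta_0\\\eta_0&\tau_0+k\end{pmatrix}.$$

It is positive, so $P_0(0)>0$. As in Theorem 1, $P_0$ has four distinct nonzero real roots.

Define $G$ and $\mathbf u$ with $\tau_0$ in place of $\Omega^2$. Equations (4) and (7) give

$$P_0(\mathcal L)D=w-\sum_j\big[\boldsymbol\pi\cdot M\boldsymbol\pi+\omega_c(\hat{\mathbf z}\times\mathbf u+i\mathbf u)\cdot\boldsymbol\pi\big]_j+O(\hbar^2),$$

$$w=\sum_j\mathbf u_j\cdot\nabla_j\Phi-(\tau_0+k)G-\eta_0^2D .$$

At the polygons $D=G=0$, $\nabla D=\mathbf e_1$ and $\nabla G=\eta_0\mathbf e_2$. The Hessian above then shows that $w$ and its gradient both vanish there. Away from the polygons, $|w|\le C(1+\Phi)$. Nondegeneracy therefore gives $|w|\le CW$ everywhere.

Likewise $\hat{\mathbf z}\times\mathbf u+i\mathbf u=2(\tau-\tau_0)(i\hat{\mathbf x}+\hat{\mathbf y})$ is bounded by $CW^{1/2}$. Consequently $P_0(\mathcal L)D$ and its adjoint are bounded, as quadratic forms, by $C(H-\min\Phi+\hbar)$.

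Gaussian packets give $E-\min\Phi=O(\hbar)$. Applying the form bound to $\psi$ yields

$$\sum_n\frac{P_0(\omega_n)^2|\langle n|D|0\rangle|^2+P_0(-\omega_n)^2|\langle n|D^\dagger|0\rangle|^2}{1+\omega_n}=O(\hbar^2).$$

Dividing by $2N\hbar$ gives Eq. (24).

Outside fixed neighborhoods of the roots, the integrand in Eq. (24) exceeds a constant times $1+\omega^6$. The strength there is thus $O(\hbar)$, and the same holds for its contribution to moments up to the sixth.

The four limiting weights are fixed by the moments of $f$ of order zero to three. By Eq. (8), these depend only on $\omega_c$ and $\Omega^2\to\tau_0$. The expansion used for Eq. (13) shows that the weights built from $P_0$ have the same four moments, so the two sets of weights agree. All moments through the sixth then converge, and with them $\Gamma$, $\gamma$ and $\kappa$. ∎

Equation (23) can be solved for the field:

$$\omega_c\,\omega=\frac k2\pm\sqrt{\big(\omega^2-\tau_0-k/2\big)^2-\eta_0^2}.\tag{25}$$

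Each positive frequency occurs at no more than two fields, and each negative frequency at no more than one. For $N\ge3$, where $k>0$, this determines the shape of all four branches.

- The outer-edge branch $|\omega_2|$ decreases monotonically to zero.
- The inner-edge branch rises to a single maximum, $\omega_3^2=\tau_0+k/2-|\eta_0|$, at $\omega_c=k/(2\omega_3)$. It then decreases to zero.
- The $(-)$ bulk branch descends to a single minimum, $\omega_4^2=\tau_0+k/2+|\eta_0|$, at $\omega_c=k/(2\omega_4)$. It then rises toward $\omega_c$ and collects all the oscillator strength.
- The $(+)$ bulk branch $|\omega_1|$ increases monotonically.

At $B=0$ the two low branches together carry the fraction $\frac12\big[1+k/\sqrt{k^2+4\eta_0^2}\big]$ of the strength. For $N=2$ one has $k=0$, and the extrema move to zero field.

The roots also satisfy two relations that do not involve $k$:

$$\omega_4-|\omega_1|=|\omega_2|-\omega_3,\qquad\lim_{\omega_c\to\infty}(\tau_0+\omega_c\omega_3)(\tau_0-\omega_c|\omega_2|)=\eta_0^2 .$$

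Both could be tested by polarization-resolved measurements.

## IV. Summary and outlook

The exact dipole spectrum of a ring is constrained, at all electron numbers and fields, by the quartic (11). Its roots strictly improve the two-branch bounds of Ref. [8] and bracket the oscillator strength. Under an explicit condition on the density, the inner-edge mode found numerically in Ref. [5] is a property of the full Schrödinger equation. Its energy is at most of order $1/B$ at strong fields, and its strength is collective. In the polygonal Wigner limit the bounds become exact. They then give closed expressions for the maximum of the inner-edge branch and the minimum of the bulk branch.

Several limitations remain:

- Outside the Wigner limit the frequency bounds are one-sided, and they do not exclude fragmentation of a branch.
- The shape constant in Theorem 2 has not been evaluated, and the field at which Theorem 3 becomes accurate depends on $N$.
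- The sharp-edged charged background of Ref. [5] must be smoothed and supplemented by confinement at large distances before the theorems apply.
- The spin response and the question of edge reconstruction raised in Ref. [5] are not addressed.

All coefficients of Eq. (11) are ground-state averages. A ground-state calculation alone can therefore give bounds on the spectrum of rings for which the excited states are out of reach.
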